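# The exact centralizers of free minimal flows: countable and locally compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zucker proved that, for every countably infinite group $G$, every countable group embeds in the centralizer of a free minimal Cantor $G$-flow. We determine which groups are equal to such a centralizer. A countable group $H$ occurs if and only if the center of $G$ embeds in the center of $H$. More generally, for every $G$ we classify the locally compact groups that are centralizers of free minimal metrizable $G$-flows.

## 1. Introduction

A *flow* is a nonempty compact Hausdorff space with a continuous group action. For a $G$-flow $X$, let $\operatorname{End}(X,G)$ be the monoid of continuous $G$-equivariant self-maps. Its group of invertible elements is the *centralizer* $\operatorname{Aut}(X,G)$. If $X$ is metrizable, this is a Polish group under uniform convergence. We write $Z(G)$ for the center, $C_\Gamma(G)$ for the centralizer of a subgroup $G\le\Gamma$, and "lcsc" for locally compact, second countable and Hausdorff.

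### Previous results

Let $G$ be countably infinite. Zucker [Z] proved that every countable group embeds in $\operatorname{Aut}(X,G)$ for some free minimal Cantor $G$-flow $X$. This extended work of Cortez and Petite [CP] and of Glasner, Tsankov, Weiss and Zucker [GTWZ]. The latter paper also embeds every compact metrizable group in the centralizer of a minimal $G$-flow.

Frisch, Seward and Zucker [FSZ] strengthened Zucker's theorem. Given countably many infinite normal subgroups of a countable group $\Gamma$, they construct a free $\Gamma$-flow on which each of them acts minimally. Bernshteyn and Frisch [BF] replaced the normal subgroups by arbitrary infinite subsets.

These theorems bound the centralizer from below but do not determine it. Exact realizations are known for special families. For example, Bułatek and Kwiatkowski [BK] realize certain abelian groups when $G=\mathbb Z$. For certain residually finite $G$, Gómez and Petite [GP] construct Toeplitz subshifts with centralizer $G$ or $Z(G)$.

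### New results

If $G$ acts freely on $X$, then $Z(G)$ is a central subgroup of $\operatorname{Aut}(X,G)$. For countable groups this is the only restriction.

**Theorem A.** *Let $G$ be a countably infinite group and $H$ a countable group. There is a free minimal Cantor $G$-flow $X$ with $\operatorname{Aut}(X,G)\cong H$ if and only if $Z(G)$ embeds in $Z(H)$.*

In particular, $Z(G)\times H$ always occurs, which implies Zucker's theorem. The countable centralizers of minimal Cantor homeomorphisms are exactly the countable groups with a central element of infinite order.

The realization extends to locally compact groups.

**Theorem B.** *Let $G$ be a countably infinite group, $H$ an lcsc group, and $\iota:Z(G)\to Z(H)$ an injective homomorphism. Suppose that $[G:Z(G)]=\infty$ or that $\iota(Z(G))$ is not relatively compact in $H$. Then there is a free minimal metrizable $G$-flow $X$ with*
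$$\operatorname{End}(X,G)=\operatorname{Aut}(X,G)\cong H .$$
*The isomorphism is topological and identifies the action of $z\in Z(G)$ with $\iota(z)$. If $H$ is totally disconnected, $X$ is a Cantor set.*

Total disconnectedness is necessary for a Cantor realization. In the case excluded from Theorem B, the flow must be a homogeneous space of a compact group, and its centralizer is computed in Proposition 6. Together these results classify the locally compact centralizers for every $G$. For example, if $G$ has trivial center, every lcsc group occurs.

Both theorems follow from the next one. It extends the minimal subdynamics theorem of [FSZ] to locally compact groups and also computes the centralizers.

**Theorem C.** *Let $\Gamma$ be an lcsc group. Let $\mathcal G$ be a nonempty countable family of normal subgroups, not necessarily closed. Suppose that each $G\in\mathcal G$ has noncompact closure and open centralizer $C_\Gamma(G)$. Then there is a free metrizable $\Gamma$-flow $X$ such that, for every $G\in\mathcal G$:*

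1. *$G$ acts minimally on $X$;*
2. *$\operatorname{End}(X,G)=\operatorname{Aut}(X,G)$, and the action map $C_\Gamma(G)\to\operatorname{Aut}(X,G)$ is an isomorphism of topological groups.*

*If $\Gamma$ is totally disconnected, $X$ is a Cantor set.*

For instance, let $G$ and $H$ be countably infinite with trivial centers, and take $\Gamma=G\times H$. We obtain free minimal actions of $G$ and $H$ on one Cantor set, each group being the full centralizer of the other.

We do not treat centralizers that are not locally compact, or the non-normal setting of [BF].

### Method

Following [Z, FSZ], we repeatedly print patterns in strongly irreducible systems. Our marker lemma combines the "UFO" pigeonhole argument of [FSZ] with a use of the Lovász Local Lemma in the spirit of Bernshteyn [B].

The main new step is Proposition 5. It uses a randomly chosen pattern to exclude any candidate endomorphism that is not uniformly approximable by elements of $\Gamma$. A pair of asymptotic points, preserved throughout the construction, then shows that $\Gamma$ is closed under uniform limits. Controlling automorphisms through asymptotic pairs is a familiar idea; see [DDMP].

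## 2. Configurations and gluing

Fix a noncompact lcsc group $\Gamma$. By Struble's theorem [S], it has a compatible right-invariant metric $d$ whose closed balls are compact. Put $|a|=d(a,1)$. Then
$$d(a,b)=|ab^{-1}|,\qquad |a^{-1}|=|a|,\qquad |ab|\le |a|+|b|.$$
Let $B_r=\{a:|a|<r\}$ and $D_r=\{a:|a|\le r\}$. The open ball of radius $r$ about $t$ is $B_rt$.

A set is *$R$-separated* if its distinct points are at distance at least $R$. Given $r,\delta>0$, there is a uniform bound on the size of a $\delta$-separated subset of a ball of radius $r$.

Let $\mathcal F$ be the space of closed subsets of $\Gamma$, including the empty set, with the Chabauty–Fell topology. It is compact and metrizable. We have $x_n\to x$ exactly when both of the following hold:

- every point of $x$ is a limit of points $a_n\in x_n$, defined for large $n$;
- every limit of points $a_{n_j}\in x_{n_j}$, along a subsequence, belongs to $x$.

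The action $\gamma\cdot x=x\gamma^{-1}$ is continuous. Finite unions and left translations are also continuous operations. If $\Gamma$ is totally disconnected, then $\mathcal F$ is zero-dimensional. Indeed, the sets $\{x:x\cap V\ne\emptyset\}$, for $V\subseteq\Gamma$ compact open, are clopen and separate points.

We use the diagonal action on $\mathcal F^k$. Two tuples *agree on* $A\subseteq\Gamma$ if their corresponding coordinates have the same intersection with $A$. Write $x\equiv_r y$ if they agree on $B_r$. This relation is closed, because $B_r$ is open. Moreover,
$$x\equiv_{r+|\gamma|}y\quad\Longrightarrow\quad\gamma\cdot x\equiv_r\gamma\cdot y.$$

For any compatible metric on $\mathcal F^k$ and any $\varepsilon>0$, there are $r,\delta>0$ such that
$$x\equiv_r y,\quad |b|<\delta\quad\Longrightarrow\quad\operatorname{dist}(b\cdot x,y)<\varepsilon. \tag{1}$$
To see this, suppose $x_n\equiv_n y_n$ and $b_n\to1$. Any limit point $(x,y)$ of $(x_n,y_n)$ satisfies $x\equiv_r y$ for all $r$, so $x=y$. Hence $\operatorname{dist}(b_n\cdot x_n,y_n)\to0$.

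A subflow $X\subseteq\mathcal F^k$ is *$\rho$-gluing* if the following holds. For every family of sets $A_j\subseteq\Gamma$ at pairwise distance at least $\rho$, and all $x_j\in X$, some $x\in X$ agrees with $x_j$ on $A_j$ for every $j$. It is *gluing* if it is $\rho$-gluing for some $\rho$. This is our version of strong irreducibility. Finite products of gluing subflows are gluing.

Let $W$ be a bounded symmetric open neighborhood of $1$. Call $T\subseteq\Gamma$ *$W$-spaced* if $tt'^{-1}\notin W$ for all distinct $t,t'\in T$. Put
$$M_W=\{T\in\mathcal F: T\text{ is }W\text{-spaced and }\overline W\,T=\Gamma\}.$$

**Lemma 1.**

(a) *$M_W$ is a gluing subflow.*

(b) *For every $R>0$ there is a gluing subflow $\mathrm{Col}_R$ in which no $\gamma$ with $0<|\gamma|\le R$ has a fixed point.*

*Proof.* (a) Every maximal $W$-spaced set belongs to $M_W$. Both defining conditions are invariant. They are closed because $W$ is open and $\overline W$ is compact.

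Choose $w$ with $\overline W\subseteq B_w$. Let the sets $A_j$ be at pairwise distance at least $3w$, and let $T_j\in M_W$. The set
$$T'=\bigcup_j(T_j\cap B_wA_j)$$
is $W$-spaced and agrees with $T_j$ on $A_j$. Also $A_j\subseteq\overline W\,T'$. Enlarge $T'$ to a $W$-spaced set $T$ by adding a maximal set of points outside $\bigcup_jA_j$. By maximality, $WT$ contains every point outside $\bigcup_jA_j$. So $T\in M_W$ is the required gluing.

(b) Let $k$ exceed the size of every $1$-separated subset of a ball of radius $R+3$. Let $\mathrm{Col}_R\subseteq\mathcal F^k$ consist of the ordered partitions of members of $M_{B_1}$ into $k$ possibly empty $(R+3)$-separated sets. It is invariant, and it is closed because different parts are at distance at least $1$.

By the choice of $k$, any partial coloring of this kind extends greedily to a full one. Thus $\mathrm{Col}_R$ is nonempty. To glue on sufficiently distant sets, proceed as in (a), keep the colors on $T'$, and color the added points greedily.

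Finally, let $(T_1,\dots,T_k)\in\mathrm{Col}_R$. Some $T_i$ contains a point $t$ with $|t|\le1$. If $\gamma$ fixes the tuple and $0<|\gamma|\le R$, then $t\gamma^{-1}$ is another point of $T_i$ within distance $R+2$ of $t$. This is impossible. ∎

## 3. Markers along a normal subgroup

In Sections 3–5, $G$ is a normal subgroup of $\Gamma$ with noncompact closure, and $C=C_\Gamma(G)$ is open. Since $G$ is unbounded, it contains arbitrarily large finite $R$-separated sets for every $R$.

We use the symmetric Lovász Local Lemma [AS, Chapter 5]. Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $D$ of the others. If $\mathrm e\,p(D+1)<1$, then with positive probability none of them occurs.

**Lemma 2.** *For all $R,\delta>0$ there are a gluing subflow $M\subseteq\mathcal F$ and a finite set $E\subseteq G$ such that:*

(i) *$E$ and all members of $M$ are $R$-separated;*

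(ii) *$d(E\gamma,T)<\delta$ for all $\gamma\in\Gamma$ and $T\in M$;*

(iii) *some member of $M$ is disjoint from $B_R$.*

*Proof.* It suffices to obtain (i) and (ii). Indeed, choose $\gamma_0$ with $|\gamma_0|\ge R$ and apply them with $R+|\gamma_0|$ in place of $R$. By (ii) and invariance, some member of $M$ contains $\gamma_0$. That member misses $B_R$.

Since $\delta$ is arbitrary, it also suffices to prove (ii) with $3\delta$ in place of $\delta$. We may assume that $\delta<1$ and $D_\delta\subseteq C$.

**Step 1.** *For every $R_0>0$ there are a gluing subflow $M_0$ of $R_0$-separated sets and a finite $E_0\subseteq G$ such that $d(E_0\gamma,T)\le\delta$ for all $\gamma\in\Gamma$ and $T\in M_0$.*

Cover $D_{R_0}$ by finitely many sets of the form $aB_{\delta/2}$. Choose a finite $3R_0$-separated set $P\subseteq G$ with more elements than there are sets in the cover. Put
$$P'=\{a^{-1}gh^{-1}a: a\in D_{R_0},\ g,h\in P\}.$$
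This is a symmetric subset of $G$. It is finite because $D_{R_0}$ meets only finitely many cosets of $C$. Set
$$W=B_{R_0}\cup P'B_\delta,\qquad M_0=M_W,\qquad E_0=P'P.$$
The set $W$ is symmetric because $B_\delta$ commutes with $P'$.

Fix $T\in M_0$ and $\gamma\in\Gamma$. For each $g\in P$ write $g\gamma=a_gt_g$, where $t_g\in T$ and $a_g\in\overline W\subseteq D_{R_0}\cup P'D_\delta$. If some $a_g$ equals $ub$ with $u\in P'$ and $b\in D_\delta$, then $t_g=b^{-1}u^{-1}g\gamma$. So $d(t_g,E_0\gamma)\le\delta$, as required.

Otherwise all $a_g$ lie in $D_{R_0}$. By pigeonhole there are distinct $g,h\in P$ with $a_g^{-1}a_h\in B_\delta$. Then
$$t_gt_h^{-1}=(a_g^{-1}gh^{-1}a_g)(a_g^{-1}a_h)\in W,$$
so $t_g=t_h$. Hence $|gh^{-1}|=|a_ga_h^{-1}|\le2R_0$, a contradiction.

**Step 2.** *There are $R$-separated sets $J,L\subseteq G$, with $J$ finite, such that $d(Jg,L)<2\delta$ for all $g\in G$.*

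Let $Q$ be a maximal $\delta$-separated subset of $G$. For each $g\in G$ choose $[g]\in Q$ with $d(g,[g])<\delta$. For $a\in G$, the set $aQ$ is also $\delta$-separated, because conjugation by $a$ fixes $B_\delta$ pointwise.

Let $N$ bound the size of a $\delta$-separated subset of a ball of radius $2R+2$. Take a $(2R+2)$-separated set $J\subseteq G$ of size $n$, where $n$ will be large.

Select each point of $Q$ independently with probability $1/2$. Let $L$ consist of the selected points having no other selected point at distance less than $R$. Each point of $Q$ belongs to $L$ with probability at least $2^{-N}$.

For $u\in Q$, let $\mathcal B_u$ be the event that $[au]\notin L$ for all $a\in J$. Whether $[au]\in L$ depends only on the selections in $B_{R+1}au$. These balls are disjoint as $a$ varies, so
$$\Pr(\mathcal B_u)\le(1-2^{-N})^n.$$
The events $\mathcal B_u$ and $\mathcal B_{u'}$ involve a common selection only if $d(au,a'u')<2R+2$ for some $a,a'\in J$. For fixed $u$, at most $n^2N$ points $u'$ satisfy this.

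For large $n$, the Local Lemma therefore lets us avoid any finite collection of the events $\mathcal B_u$. By compactness of $\{0,1\}^Q$, we can avoid them all.

Given $g\in G$, put $u=[g]$ and choose $a\in J$ with $[au]\in L$. Since $gu^{-1}\in B_\delta\subseteq C$, we have $d(ag,au)<\delta$. Thus $d(ag,[au])<2\delta$.

**Step 3.** Put $\alpha=\max_{a\in J}|a|$, apply Step 1 with $R_0=R+2\alpha$, and let
$$M=\{JT:T\in M_0\}.$$
This is a subflow consisting of $R$-separated sets. It is gluing because $JT\cap A$ is determined by $T\cap D_\alpha A$.

Choose a finite $E\subseteq L$ with $d(Je,E)<2\delta$ for every $e\in E_0$. Given $T\in M_0$ and $\gamma\in\Gamma$, write $e\gamma=bt$ with $e\in E_0$, $b\in D_\delta$ and $t\in T$. Choose $a\in J$ and $e'\in E$ with $d(ae,e')<2\delta$. Since $ae\gamma=bat$, we get $d(e'\gamma,at)<3\delta$. ∎

## 4. Printing patterns

For a tuple $x$ of closed sets, let $x^+$ be obtained by adding the point $1$ to its first coordinate. Call $x\in X$ *switchable in $X$* if its first coordinate misses $B_1$ and $x^+\in X$. If $X$ is closed, its switchable points form a closed set.

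For $\rho\ge1$, a subflow $X\subseteq\mathcal F^k$ is *$\rho$-admissible* if:

- it is $\rho$-gluing; and
- there is $z\in X$ such that every $x\in X$ with $x\equiv_\rho z$ is switchable in $X$.

It is *admissible* if this holds for some $\rho$. The flow $\mathcal F$ is $1$-admissible: glue by taking the closure of $\bigcup_j(x_j\cap A_j)$, and take $z=\emptyset$.

A *refinement* of $X$ is an admissible subflow of $X\times\mathcal F^l$ for some $l$. We regard functions on $X$ as functions on its refinements, through the projection.

**Lemma 3.** *Let $X$ be $\rho$-admissible, let $x_0,\dots,x_m\in X$, and let $r_0,\dots,r_m>0$. Let $M\subseteq\mathcal F^l$ be a gluing subflow. Suppose each $\mu\in M$ is assigned a set $I(\mu)\subseteq\Gamma\times\{0,\dots,m\}$ of "instructions". Call $B_{r_i}t$ the window of the instruction $(t,i)$. Assume:*

- **(P1)** *$(t,i)\in I(\mu)$ if and only if $(t\gamma^{-1},i)\in I(\gamma\cdot\mu)$. Moreover, for some fixed $w$, whether $(t,i)\in I(\mu)$ depends only on the restriction of $\mu$ to $B_wt$.*
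- **(P2)** *If $\mu_n\to\mu$ and $(t,i)\in I(\mu)$, there are $t_n\to t$ with $(t_n,i)\in I(\mu_n)$ for large $n$.*
- **(P3)** *The windows of distinct instructions in $I(\mu)$ are at distance at least $\rho$.*
- **(P4)** *For some $\mu$, all windows of $I(\mu)$ are at distance at least $\rho$ from $B_\rho$.*

*Then*
$$X'=\{(x,\mu)\in X\times M:\ t\cdot x\equiv_{r_i}x_i\text{ for all }(t,i)\in I(\mu)\}$$
*is a refinement of $X$.*

*Proof.* The instruction $(t,i)$ asks that $x$ agree with $t^{-1}\cdot x_i$ on its window. So $X'$ is nonempty by (P3) and gluing. It is invariant by (P1). It is closed by (P2), continuity of the action, and closedness of $\equiv_{r_i}$.

Let $M$ be $\rho_M$-gluing, and put
$$r=\max_i r_i,\qquad c=2r+\rho+w,\qquad \rho'=2c+\rho+\rho_M.$$
We show that $X'$ is $\rho'$-admissible.

Let $(y_j,\mu_j)\in X'$, and let the sets $A_j$ be at pairwise distance at least $\rho'$. Choose $\mu\in M$ agreeing with $\mu_j$ on $B_cA_j$ for every $j$.

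Call $(t,i)\in I(\mu)$ *attached to $j$* if its window is at distance less than $\rho$ from $A_j$. In that case both the window and $B_wt$ lie in $B_cA_j$. Hence $(t,i)\in I(\mu_j)$, and $y_j$ obeys this instruction.

Let $A_j'$ be the union of $A_j$ and the windows attached to $j$. The sets $A_j'$ and the unattached windows are at pairwise distance at least $\rho$. Glue $y_j$ on each $A_j'$ and the prescribed patterns on the unattached windows. This gives $(y,\mu)\in X'$ agreeing with $(y_j,\mu_j)$ on every $A_j$.

Next let $z$ witness the admissibility of $X$, and take $\mu$ as in (P4). Gluing gives $(z',\mu)\in X'$ with $z'\equiv_\rho z$. Suppose that $(y,\nu)\in X'$ and $(y,\nu)\equiv_{\rho'}(z',\mu)$. Then $y$ is switchable in $X$.

No window of $I(\nu)$ contains $1$. Otherwise its center $t$ would satisfy $B_wt\subseteq B_{\rho'}$, so the same instruction would belong to $I(\mu)$, contrary to (P4). Therefore $(y^+,\nu)\in X'$. ∎

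Taking no instructions shows that $X\times\mathrm{Col}_R$ is a refinement of $X$.

**Lemma 4.** *Let $X$ be admissible and let $U\subseteq X$ be nonempty and relatively open. There is a refinement $X'$ such that $G\cdot x$ meets $U$ for every $(x,\mu)\in X'$.*

*Proof.* Let $X$ be $\rho$-admissible and fix $x_0\in U$. By (1), choose $r,\delta>0$ such that $b\cdot x\in U$ whenever $x\in X$, $x\equiv_r x_0$ and $|b|<\delta$.

Apply Lemma 2 with $R=2r+2\rho$ and this $\delta$. Then apply Lemma 3 with $r_0=r$ and $I(T)=T\times\{0\}$. Conditions (P1) and (P2) are immediate, while (P3) and (P4) follow from (i) and (iii).

If $(x,T)\in X'$, then (ii) gives $e=bt$ with $e\in E$, $t\in T$ and $|b|<\delta$. Hence $e\cdot x=b\cdot(t\cdot x)\in U$. ∎

## 5. Excluding a candidate endomorphism

If $\varphi$ is a $G$-endomorphism and $q=p\circ\varphi$, then the values of $q$ along the $G$-orbit of $\xi$ equal the values of $p$ along the $G$-orbit of $\varphi(\xi)$. The next proposition makes such a match impossible unless $q$ is close to a translate of $p$.

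**Proposition 5.** *Let $X$ be admissible, let $p,q:X\to\mathbb R^l$ be continuous, and let $\varepsilon>0$. Suppose that*
$$\sup_{x\in X}\|q(x)-p(\gamma\cdot x)\|>3\varepsilon\qquad\text{for every }\gamma\in\Gamma.$$
*Then there are a refinement $X'$ and a finite set $F\subseteq G$ such that every $\Gamma$-orbit in $X'$ contains a point $\xi$ satisfying*
$$\max_{f\in F}\|q(f\cdot\xi)-p(f\cdot\zeta)\|>\varepsilon\qquad\text{for every }\zeta\in X'.$$

The set $F$ will be a union of $n$ distant blocks with randomly chosen labels. We print the labelled pattern at sparse locations. Elsewhere we print a background that prevents a match. Up to small errors, there are only $O(n^2)$ ways to place $F$ near a printed copy of itself. Each placement is ruled out except with exponentially small probability.

*Proof.* **Step 1: constants.** Let $X$ be $\rho$-admissible. By (1) and uniform continuity, choose $r>0$ and $0<\delta<1$ with $B_\delta\subseteq C$ such that, for $x,y\in X$,
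$$x\equiv_r y,\ |b|<\delta\quad\Longrightarrow\quad
\|p(b\cdot x)-p(y)\|<\varepsilon\ \text{ and }\ \|q(x)-q(y)\|<\varepsilon. \tag{2}$$
Put $\lambda=2r+\rho+2$. Choose $x_0\in X$ with
$$\|q(x_0)-p(x_0)\|>3\varepsilon. \tag{3}$$
By compactness of $D_\lambda$, choose $x_1,\dots,x_m\in X$ such that for every $\kappa\in D_\lambda$ there is $i\ge1$ with
$$\|q(x_i)-p(\kappa\cdot x_i)\|>3\varepsilon. \tag{4}$$
Set
$$r_0=r,\qquad r_i=r+\lambda\ \ (i\ge1),\qquad R=2r+2\lambda+2\rho.$$
Then
$$R-2\delta>r+r_i+\rho\ \text{ for all }i,\qquad \lambda-2\delta>r+r_0+\rho. \tag{5}$$

Take $M$ and $E$ from Lemma 2 for $R$ and $\delta$. Put $K=R+2\max_{e\in E}|e|$, so that
$$d(a,a')\ge K\quad\Longrightarrow\quad d(Ea,Ea')\ge R. \tag{6}$$
Choose a finite set $\Delta\subseteq\Gamma$ with $B_K\subseteq B_\delta\Delta$. Then choose $n$ so large that
$$(n^2|\Delta|+1)\,\pi_n<1,\qquad\text{where }\pi_n=\bigl(1-(m+1)^{-2}\bigr)^{n/3}. \tag{7}$$
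Finally, choose $g_1,\dots,g_n\in G$ at pairwise distance at least $2K$, and put
$$F=\bigcup_{j=1}^nEg_j,\qquad
\Theta=\{g_j^{-1}ag_k:\ a\in\Delta,\ 1\le j,k\le n\}.$$
The blocks $Eg_j$ are disjoint, and $F$ is $R$-separated.

**Step 2: labels.** Fix $\theta\in\Theta$. For each $j$ there is at most one $k$ with $d(g_j\theta,g_k)<K$. Denote it by $\sigma_\theta(j)$ when it exists. The partial map $\sigma_\theta$ is injective, because the points $g_j\theta$ are also $2K$-separated.

Define $i_\theta(j)\in\{0,\dots,m\}$ as follows.

- Suppose $k=\sigma_\theta(j)$ exists and $d(Eg_j\theta,Eg_k)\le\lambda$. Fix $f\in Eg_j$, $f'\in Eg_k$ and $\kappa\in D_\lambda$ with $f\theta=\kappa f'$. Let $i_\theta(j)\ge1$ be an index satisfying (4) for this $\kappa$.
- In all other cases, put $i_\theta(j)=0$.

Given $\tau:\{1,\dots,n\}\to\{0,\dots,m\}$, say that $j$ *catches* $\theta$ if $\tau$ is constantly equal to $i_\theta(j)$ on $\{j,\sigma_\theta(j)\}$. This set is read as $\{j\}$ if $\sigma_\theta(j)$ is undefined.

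Choose $\tau$ uniformly at random. Each $j$ catches $\theta$ with probability at least $(m+1)^{-2}$. By injectivity, each of the $n$ sets $\{j,\sigma_\theta(j)\}$ meets at most two others. So at least $n/3$ of them are pairwise disjoint, and the corresponding events are independent. The probability that no $j$ catches $\theta$ is therefore at most $\pi_n$.

The probability that $\tau$ omits the value $0$ is also at most $\pi_n$. By (7), we can fix $\tau$ that takes the value $0$ and for which every $\theta\in\Theta$ is caught. Write $\tau(f)=\tau(j)$ for $f\in Eg_j$.

**Step 3: the refinement.** Put $\beta=\max_j|g_j|$ and $R'=2K+4\beta$. Lemma 2 gives a gluing subflow $M'$ of nonempty $R'$-separated sets, one of which misses $B_{R'}$. For distinct $s,s'\in S\in M'$, (6) gives $d(Fs,Fs')\ge R$.

For $(T,S)\in M\times M'$, say that $t\in T$ *survives* if
$$d(t,fs)>r+r_{\tau(f)}+\rho\qquad\text{for all }f\in F,\ s\in S.$$
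Define
$$I(T,S)=\{(fs,\tau(f)):f\in F,\ s\in S\}\ \cup\ \{(t,0):t\in T\text{ survives}\}.$$
We check the hypotheses of Lemma 3.

- (P1) holds with $w=R+\max_{f\in F}|f|$.
- (P2) is immediate for instructions of the first kind. Suppose $(T_v,S_v)\to(T,S)$ and $t$ survives, and take $t_v\in T_v$ tending to $t$. If infinitely many $t_v$ fail to survive, pass to a subsequence on which the witness $f$ is constant and the bounded witnesses $s_v\in S_v$ converge. Their limit lies in $S$ and contradicts the survival of $t$.
- (P3) holds for two instructions of the same kind because $R\ge2\max_i r_i+\rho$. For instructions of different kinds it follows from survival.
- For (P4), take $T$ missing $B_R$ and $S$ missing $B_{R'}$. All centers then lie outside $B_R$, and $R\ge\max_i r_i+2\rho$.

Let $X'\subseteq X\times M\times M'$ be the resulting refinement.

**Step 4: no match is possible.** Every $\Gamma$-orbit in $X'$ contains a point $\xi=(x,T_1,S_1)$ with $1\in S_1$. For this point, (2) gives $\|q(f\cdot x)-q(x_{\tau(f)})\|<\varepsilon$ for all $f\in F$. It therefore suffices, given any $(y,T,S)\in X'$, to find $f\in F$ with
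$$\|q(x_{\tau(f)})-p(f\cdot y)\|>2\varepsilon. \tag{8}$$

We first make an observation.

$(*)$ *If $\tau(j)=0$ and every $t\in T$ with $d(t,Eg_j)<\delta$ survives, then (8) holds for some $f\in Eg_j$.*

Indeed, Lemma 2(ii) gives $f=bt$ with $f\in Eg_j$, $t\in T$ and $|b|<\delta$. Since $t$ survives, $t\cdot y\equiv_r x_0$. By (2), $\|p(f\cdot y)-p(x_0)\|<\varepsilon$. Now apply (3).

Call $s\in S$ *near* if $d(g_j,g_ks)<K$ for some $j,k$. A near point satisfies $|s|<K+2\beta=R'/2$, so there is at most one. If $s$ is not near, then $d(F,Fs)\ge R$ by (6).

If there is no near point, then by (5) every $t\in T$ within $\delta$ of $F$ survives. So $(*)$ applies to any $j$ with $\tau(j)=0$.

Now suppose that $s$ is near. For some $j,k$ we have $g_js^{-1}g_k^{-1}\in B_K\subseteq B_\delta\Delta$. Since $B_\delta$ centralizes $G$, we can write $s^{-1}=b\theta$ with $|b|<\delta$ and $\theta\in\Theta$. Consequently,
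$$f=bf\theta s\qquad\text{for all }f\in G. \tag{9}$$
Let $j$ now denote an index that catches $\theta$, and put $i=i_\theta(j)$.

*Case $i\ge1$.* Take the elements $f,f',\kappa$ used to define $i_\theta(j)$. Then $\tau(f)=\tau(f')=i$, and (9) gives $f=b\kappa f's$. The instruction $(f's,i)$ gives
$$(f's)\cdot y\equiv_{r+\lambda}x_i,\qquad\text{hence}\qquad(\kappa f's)\cdot y\equiv_r\kappa\cdot x_i.$$
By (2), $\|p(f\cdot y)-p(\kappa\cdot x_i)\|<\varepsilon$. Together with (4), this proves (8).

*Case $i=0$.* Here $\tau(j)=0$. Let $t\in T$ satisfy $d(t,Eg_j)<\delta$. By (9), $d(t,Eg_j\theta s)<2\delta$. We compare $t$ with all printed blocks.

- For $s'\in S\setminus\{s\}$, we have $d(t,Fs')\ge R-\delta$.
- If $d(g_j\theta,g_k)\ge K$, then (6) gives $d(t,Eg_ks)\ge R-2\delta$.
- Otherwise $k=\sigma_\theta(j)$. Then $\tau(k)=0$, and $d(Eg_j\theta,Eg_k)>\lambda$ because $i_\theta(j)=0$. Hence $d(t,Eg_ks)>\lambda-2\delta$.

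By (5), $t$ survives. So $(*)$ applies, and (8) holds in this case too. ∎

## 6. Proof of Theorem C

Let $\Omega=\mathcal F^{\mathbb N}$. Identify a subflow of $\mathcal F^k$ with its preimage in $\Omega$, so that refinements become subsets.

Fix a countable base $\mathcal U$ of $\Omega$ whose members depend on finitely many coordinates. For each $l$, fix a countable dense set $\mathcal D_l\subseteq C(\Omega,\mathbb R^l)$ of functions depending on finitely many coordinates.

Starting with $X_0=\mathcal F$, construct successive refinements $X_0\supseteq X_1\supseteq\cdots$. Use a list in which each of the following tasks appears infinitely often.

- (a) For a positive integer $R$, take the product with $\mathrm{Col}_R$.
- (b) For $G\in\mathcal G$ and $U\in\mathcal U$, apply Lemma 4 to $U\cap X_n$.
- (c) For $G\in\mathcal G$, $l\ge1$, $p,q\in\mathcal D_l$ and rational $\varepsilon>0$, apply Proposition 5.

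A task of type (b) or (c) is performed if its data depend only on the coordinates already introduced and the relevant hypothesis holds for $X_n$. Otherwise put $X_{n+1}=X_n$. The number of introduced coordinates tends to infinity because of (a).

Let $X=\bigcap_nX_n$. This is a metrizable $\Gamma$-flow, and it is free by (a). Fix $G\in\mathcal G$.

**Minimality.** If $U\in\mathcal U$ meets $X$, then it meets every $X_n$, so its task (b) is eventually performed. Thus every $G$-orbit in $X$ meets $U$, and $G$ acts minimally.

The space $X$ is infinite by freeness, so by minimality it has no isolated points. If $\Gamma$ is totally disconnected, then $\Omega$ is zero-dimensional and $X$ is a Cantor set.

**Every endomorphism is a uniform limit of elements of $\Gamma$.** Let $\varphi\in\operatorname{End}(X,G)$ and $u\in C(X,\mathbb R^l)$. We claim that
$$\inf_{\gamma\in\Gamma}\ \sup_{x\in X}\|u(\varphi(x))-u(\gamma\cdot x)\|=0. \tag{10}$$
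Otherwise the infimum exceeds $4\varepsilon$ for some rational $\varepsilon>0$. By the Tietze theorem and density, choose $p,q\in\mathcal D_l$ that are within $\varepsilon/2$, on $X$, of $u$ and $u\circ\varphi$ respectively.

The inequality assumed in Proposition 5 then holds on $X$, and hence on every $X_n$. So the corresponding task (c) is performed. Since $X$ contains a $\Gamma$-orbit, there are $\xi\in X$ and a finite $F\subseteq G$ such that
$$\max_{f\in F}\|q(f\cdot\xi)-p(f\cdot\zeta)\|>\varepsilon\qquad\text{for all }\zeta\in X.$$
Take $\zeta=\varphi(\xi)$. For every $f\in F$, both $q(f\cdot\xi)$ and $p(f\cdot\zeta)$ are within $\varepsilon/2$ of $u(\varphi(f\cdot\xi))$. This contradiction proves (10).

Embed $X$ in the Hilbert cube and apply (10) to its first $l$ coordinates, for each $l$. We obtain $\gamma_n\in\Gamma$ converging uniformly to $\varphi$ on $X$.

**The limit belongs to $C_\Gamma(G)$.** The sets of switchable points of the $X_n$ are nonempty, compact and decreasing. Their intersection contains a point $z$, and $z,z^+$ are distinct points of $X$. Choose a continuous $h:X\to\mathbb R$ with $h(z)=0$ and $h(z^+)=1$.

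The configurations $\eta\cdot z$ and $\eta\cdot z^+$ differ only in the first coordinate, at the point $\eta^{-1}$. By (1) and uniform continuity,
$$h(\eta\cdot z^+)-h(\eta\cdot z)\longrightarrow0\qquad\text{as }|\eta|\to\infty. \tag{11}$$
The functions $h\circ\gamma_n$ are uniformly Cauchy. Choose $n_0$ such that $\|h\circ\gamma_n-h\circ\gamma_{n_0}\|_\infty<1/3$ for $n\ge n_0$, and put $\eta_n=\gamma_n\gamma_{n_0}^{-1}$. Then $\|h\circ\eta_n-h\|_\infty<1/3$, so
$$h(\eta_n\cdot z^+)-h(\eta_n\cdot z)>1/3.$$
By (11), the sequence $(\eta_n)$ is bounded. A subsequence of $(\gamma_n)$ therefore converges to some $\gamma\in\Gamma$, and $\varphi$ is the action of $\gamma$. Since $\varphi$ commutes with $G$ and the action is free, $\gamma\in C_\Gamma(G)$.

Thus $\operatorname{End}(X,G)=\operatorname{Aut}(X,G)$, and $C_\Gamma(G)\to\operatorname{Aut}(X,G)$ is a continuous bijective homomorphism of Polish groups. By the open mapping theorem for Polish groups, it is a topological isomorphism. ∎

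## 7. The classification

*Proof of Theorem B.* Give $G$ the discrete topology and put
$$\Gamma=(G\times H)\big/\{(z,\iota(z)^{-1}):z\in Z(G)\}.$$
The subgroup being factored out is closed and central, so $\Gamma$ is lcsc. The group $G$ injects as a normal subgroup of $\Gamma$, and $H$ embeds as an open subgroup. They commute and generate $\Gamma$, and
$$G\cap H=Z(G)=\iota(Z(G)).$$
An element $gh$ centralizes $G$ exactly when $g\in Z(G)$. Hence $C_\Gamma(G)=H$.

If $G$ had compact closure, it would meet only finitely many cosets of $H$, giving $[G:Z(G)]<\infty$. Also $\iota(Z(G))$ would be relatively compact in $H$. The hypothesis excludes this. So Theorem C applies with $\mathcal G=\{G\}$ and gives the required flow. ∎

*Proof of Theorem A.* Necessity was noted in the introduction. For sufficiency, give $H$ the discrete topology. If $[G:Z(G)]<\infty$, then $Z(G)$ is infinite, so its image in $H$ is not relatively compact. Thus Theorem B always applies. ∎

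It remains to describe the case excluded from Theorem B. Suppose that $Z=Z(G)$ has finite index in $G$. For a compact metrizable group $A$ containing $Z$ as a dense subgroup, put
$$K_A=(G\times A)\big/\{(z,z^{-1}):z\in Z\}.$$
This group contains $A$ with finite index, so it is compact. It contains $G$ as a dense normal subgroup.

**Proposition 6.** *Suppose $[G:Z]<\infty$. Let $X$ be a free minimal metrizable $G$-flow such that the closure $A$ of $Z$ in $\operatorname{Aut}(X,G)$ is compact. Then*
$$X\cong K_A/L,\qquad \operatorname{Aut}(X,G)\cong N_{K_A}(L)/L$$
*for a finite subgroup $L\le K_A$ with $L\cap A=L\cap G=\{1\}$. Here $N_{K_A}(L)$ is the normalizer.*

*Conversely, for every compact metrizable $A$ containing $Z$ densely and every such $L$, the $G$-flow $K_A/L$ is free and minimal and has this centralizer.*

*Proof.* The commuting actions of $G$ and $A$ give a continuous action of $K_A$ on $X$. It is transitive by compactness and minimality. Let $L$ be a point stabilizer.

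Freeness gives $L\cap G=\{1\}$. An automorphism of a minimal flow that fixes a point is the identity, so $L\cap A=\{1\}$. Hence $L$ is finite. By density, the $G$-automorphisms of $K_A/L$ are its $K_A$-automorphisms, and these form the group $N_{K_A}(L)/L$.

Conversely, $G$ acts minimally on $K_A/L$ because it is dense. It acts freely because it is normal and meets $L$ trivially. The centralizer is computed as above. ∎

Combining Theorem B and Proposition 6 gives the full list.

**Corollary 7.** *Let $G$ be countably infinite and let $H$ be lcsc. Then $H$ is topologically isomorphic to the centralizer of a free minimal metrizable $G$-flow if and only if one of the following holds:*

1. *$[G:Z(G)]=\infty$, and $Z(G)$ embeds in $Z(H)$ as an abstract group;*
2. *$[G:Z(G)]<\infty$, and $Z(G)$ has such an embedding whose image is not relatively compact;*
3. *$[G:Z(G)]<\infty$, and $H$ is one of the compact groups $N_{K_A}(L)/L$ of Proposition 6.*

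*In each case the flow can be chosen to be a Cantor set if and only if $H$ is totally disconnected.*

For the last assertion in case 3, note that $A$ is central in $K_A$ and embeds in $H$. So if $H$ is totally disconnected, then $K_A$ is profinite and the infinite space $K_A/L$ is a Cantor set.

For $G=\mathbb Z$, recall that a cyclic subgroup of a locally compact group is either discrete or relatively compact. The locally compact centralizers of minimal homeomorphisms of infinite compact metric spaces are therefore exactly:

- the lcsc groups with an infinite discrete cyclic central subgroup; and
- the infinite compact metrizable groups with a dense cyclic subgroup.
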